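\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\som}{\omega^{+}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ld}{\backslash}
\newcommand{\rd}{/}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\AND}{\text{ and }}
\newcommand{\OR}{\enspace\text{or}\enspace}

\title{Time Warps, from Equations to Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The join-preserving maps on the chain $\om\cup\{\om\}$, known as \emph{time
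warps}, serve as gradings in type systems and form a bounded residuated
lattice. Van Gool, Guatto, Metcalfe, and Santschi proved that this algebra has
a decidable equational theory. We give a short, self-contained proof of their
theorem. Nine elementary equivalences reduce the failure of an equation to
constraints on its variables, and these constraints can be solved on a finite
chain of linear size. The same argument shows that the equational theory is
co-NP-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

A type system with graded modalities builds a type $\Box_f A$ from a type $A$
and a grading $f$, and a compiler for such a system has to compare the gradings
that it meets. In the calculus of Guatto~\cite{Gua18}, gradings record the rate
at which a program produces data. They are the \emph{time warps}: the monotonic
maps $f$ on the chain $\som=\om\cup\{\om\}$ such that $f(0)=0$ and
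$f(\om)=\bigvee_{n\in\om}f(n)$. To compare two expressions for gradings,
uniformly in their unknowns, is to decide an equation between time warps.

The set $W$ of time warps is a distributive lattice under the pointwise order,
with bounds $\bot$ and $\top$. It is also a monoid under composition, written
$f\circ g$ or $fg$, with unit $\id$. Composition has \emph{residuals} $\ld$ and
$\rd$, determined by
\[
fg\le h\iff g\le f\ld h\iff f\le h\rd g.
\]
The \emph{time warp algebra} is
$\W=\langle W,\wedge,\vee,\circ,\ld,\rd,\id,\bot,\top\rangle$. A
\emph{valuation} $\theta$ assigns a time warp to each term variable, and hence
a time warp $\sem{t}_\theta$ to each term $t$ in this signature. We write
$\W\models s\approx t$ if $\sem{s}_\theta=\sem{t}_\theta$ for all $\theta$, and
similarly for $s\le t$. Our purpose is to give a simple proof of the following
result of van Gool, Guatto, Metcalfe, and Santschi~\cite{GGMS21}.

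\begin{thm}\label{thm:main}
The equational theory of $\W$ is decidable.
\end{thm}

We know of two earlier proofs, both by these authors. The first~\cite{GGMS21}
puts terms into a normal form, saturates a set of `samples', and shows that the
saturation is finite. It then uses 23 families of conditions to describe the
assignments to samples, called `diagrams', that come from valuations, and ends
by invoking a decidable first-order theory. The second~\cite{GGMS24} follows
the same plan, but uses an involution on $W$, going back
to~\cite{EGHK18,San20}, to simplify the normal form and bring the number of
families down to 12.

We borrow the involution, but need no normal form, saturation, or decidable
background theory. The main change is to work with one-sided bounds on the
values of a term. Each such bound is \emph{equivalent} to a positive
existential statement about the immediate subterms. So the passages from
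valuations to finite data and back, which require separate arguments
in~\cite{GGMS21,GGMS24}, become the two directions of the same equivalences.
Like the earlier procedures, ours returns a finitely described counterexample
to any invalid equation. It also gives a co-NP upper bound
(Corollary~\ref{cor:conp}), which to our knowledge is new for $\W$. Such bounds
are known for lattice-ordered groups~\cite{GM16} and distributive
lattice-ordered monoids~\cite{CGMS22}.

\subsection*{Overview of the proof of Theorem~\ref{thm:main}}

An equation amounts to two inequalities, so it is enough to decide whether
$\W\models s\le t$. We do this in three steps.

\paragraph{I. Removing the residuals.}
In Section~\ref{sec:involution}, we express $\wedge$, $\ld$, $\rd$, and $\top$
by means of the other operations and the involution $f\mapsto f'$.

\paragraph{II. Unfolding into constraints on variables.}
The inequality $s\le t$ fails exactly when
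$\sem{t}_\theta(p)\le r<q\le\sem{s}_\theta(p)$ for some $\theta$ and
$p,q,r\in\som$. In Section~\ref{sec:constraints}, we push these two bounds down
to the variables. Along the way we need just one further kind of statement,
namely, that a time warp maps $\om$ into $\om$.

\paragraph{III. Collapsing to a finite chain.}
The resulting constraints mention at most $N$ unknown points, where $N$ is
linear in the size of $s\le t$. In Section~\ref{sec:finite}, we move these
points into $\{0,\dots,N,\om\}$, where an exhaustive search is
possible.\footnote{Retaining only the points visited by a counterexample is the
idea behind the diagrams of Holland and McCleary~\cite{HM79}. It is also used
in~\cite{CGMS22,GG23,GGMS21,GGMS24}. Deciding constraints by extending finite
partial functions is familiar from local theory extensions~\cite{Sof05}.}

\section{An involution for time warps}\label{sec:involution}

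The facts in this section are known~\cite{EGHK18,San20,GGMS24}, and we include
a direct proof. For a time warp $f$ and $p\in\som$, let
\[
f'(p):=\bigvee\{m\in\om\mid f(m)<p\}.
\]
The map $f'$ is monotonic and $f'(0)=0$. Since $f(m)<\om$ if, and only if,
$f(m)<n$ for some $n\in\om$, also $f'(\om)=\bigvee_{n\in\om}f'(n)$. So $f'$ is
a time warp. The set defining $f'(p)$ is downward closed, and therefore
\begin{align}
m\le f'(p)&\iff f(m)<p\qquad\text{whenever }0<m<\om,\label{eq:inv-fin}\\
f'(p)=\om&\iff f(m)<p\text{ for all }m\in\om.\label{eq:inv-inf}
\end{align}

\begin{lem}\label{lem:involution}
For all time warps $f,g,h$,
\[
f\wedge g=(f'\vee g')',\qquad \top=\bot',\qquad
f\ld h=(h'f)',\qquad h\rd g=(gh')'.
\]
\end{lem}

\begin{proof}
Let $i,j,k$ range over the positive integers. Note that $f\le g$ if, and only
if, $j\le f(i)$ always implies $j\le g(i)$. By~\eqref{eq:inv-fin},
$i\le f'(j)$ is the negation of $j\le f(i)$. Hence $f''=f$, and $f\le g$ is
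equivalent to $g'\le f'$. This gives the first two identities.

Next, as $f$ preserves joins, $k\le f(g(i))$ if, and only if, $k\le f(j)$ for
some $j\le g(i)$. So
\[
fg\not\le h'\iff
\exists i,j,k\,\bigl(j\le g(i)\AND k\le f(j)\AND i\le h(k)\bigr).
\]
The right-hand side is invariant under cyclic permutations of $f,g,h$.
Replacing $h$ by $h'$, we find that $fg\le h$, $h'f\le g'$, and $gh'\le f'$ are
equivalent. The last two say that $g\le(h'f)'$ and $f\le(gh')'$, respectively.
\end{proof}

Call a term \emph{reduced} if it is built from term variables using $\vee$,
$\circ$, ${}'$, $\id$, and $\bot$. By Lemma~\ref{lem:involution}, any term can
be rewritten as an equivalent reduced term. No subterm is duplicated, so the
number of occurrences of operation symbols (constants included) grows by a
factor of at most four.

\section{Constraints}\label{sec:constraints}

In this section, we reduce bounds on the values of a term to statements about
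its variables. Bounds alone do not suffice. For example, $\id'(\om)=\om$, but
the time warp $f$ that agrees with $\id$ up to $n$ and equals $\om$ afterwards
has $f'(\om)=n$. So no finite set of values of $\id$ accounts for the bound
$\om\le\id'(\om)$. The missing information is supplied by the
predicate\footnote{This predicate does the job of the `last' samples
of~\cite{GGMS21,GGMS24}. Equivalences \eqref{eq:comp-fin}--\eqref{eq:inv-F}
below are variants of the facts about `last' and the involution
in~\cite[Section~2]{GGMS24}.}
\[
\fin(f)\;:\Longleftrightarrow\; f(n)<\om\text{ for all }n\in\om.
\]
We also write $q\prec r$ to mean that $q<\om$ and $r=q+1$.

\begin{lem}\label{lem:rules}
For all time warps $f,g$ and $p,q\in\som$, with quantifiers ranging over
$\som$,
\begin{align}
q\le(f\vee g)(p)&\iff q\le f(p)\OR q\le g(p)\label{eq:join-low}\\
(f\vee g)(p)\le q&\iff f(p)\le q\AND g(p)\le q\label{eq:join-up}\\
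\fin(f\vee g)&\iff\fin(f)\AND\fin(g)\label{eq:join-fin}\\[4pt]
q\le(fg)(p)&\iff\exists r\,\bigl(r\le g(p)\AND q\le f(r)\bigr)
  \label{eq:comp-low}\\
(fg)(p)\le q&\iff\exists r\,\bigl(g(p)\le r\AND f(r)\le q\bigr)
  \label{eq:comp-up}\\
\fin(fg)&\iff\bigl(\fin(f)\AND\fin(g)\bigr)\notag\\*
  &\qquad\quad\OR\exists r,u\,\bigl(g(\om)\le r\AND f(r)\le u\AND u<\om\bigr)
  \label{eq:comp-fin}\\[4pt]
q\le f'(p)&\iff q\le 0\OR\exists r\,\bigl(f(q)\le r\AND r<p\bigr)\notag\\*
  &\qquad\quad\OR\bigl(\om\le p\AND\fin(f)\bigr)\label{eq:inv-low}\\
f'(p)\le q&\iff\om\le q\OR\exists r\,\bigl(q\prec r\AND p\le f(r)\bigr)
  \label{eq:inv-up}\\
\fin(f')&\iff\om\le f(\om).\label{eq:inv-F}
\end{align}
For the constants, $q\le\id(p)$, $\id(p)\le q$, and $q\le\bot(p)$ are
equivalent to $q\le p$, $p\le q$, and $q\le 0$, respectively, while
$\bot(p)\le q$, $\fin(\id)$, and $\fin(\bot)$ always hold.
\end{lem}

\begin{proof}
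The claims about constants and joins are immediate. For~\eqref{eq:comp-low}
and~\eqref{eq:comp-up}, take $r=g(p)$ in one direction and use the monotonicity
of $f$ in the other.

\eqref{eq:comp-fin} The second alternative says that $f(g(\om))<\om$, so each
alternative implies $\fin(fg)$. Conversely, suppose that $\fin(fg)$ and
$f(g(\om))=\om$. Then $g(n)<g(\om)$ for all $n\in\om$. Hence $\fin(g)$, and $g$
is unbounded on $\om$, since its supremum is not attained there. So each
$m\in\om$ lies below $g(n)$ for some $n\in\om$, and $f(m)\le f(g(n))<\om$.
That is, $\fin(f)$.

\eqref{eq:inv-low} The second alternative says that $f(q)<p$, and each
alternative implies $q\le f'(p)$ by the definition of $f'$. Conversely, suppose
that $0<q\le f'(p)$. If $q<\om$, then $f(q)<p$ by~\eqref{eq:inv-fin}. If
$q=\om$, then $f(m)<p$ for all $m\in\om$ by~\eqref{eq:inv-inf}. This gives
$f(\om)<p$ when $p<\om$, and $\fin(f)$ when $p=\om$.

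\eqref{eq:inv-up} Both sides hold if $q=\om$. Otherwise, $f'(p)\le q$ is the
negation of $q+1\le f'(p)$, and so is equivalent to $p\le f(q+1)$
by~\eqref{eq:inv-fin}.

\eqref{eq:inv-F} By~\eqref{eq:inv-inf}, $\fin(f')$ says that for each $n\in\om$
there is an $m\in\om$ with $n\le f(m)$, that is, $f(\om)=\om$.
\end{proof}

We now read these equivalences as rewriting rules. Fix a countably infinite set
of \emph{time variables} $\kappa,\lambda,\mu,\dots$, which stand for elements
of $\som$.

\begin{dfn}
An \emph{atom} is an expression of one of the forms
\[
\alpha\le\beta,\qquad\alpha<\beta,\qquad\alpha\prec\beta,\qquad
\beta\le t(\alpha),\qquad t(\alpha)\le\beta,\qquad\fin(t),
\]
where $t$ is a reduced term and each of $\alpha,\beta$ is a time variable, $0$,
or $\om$. A \emph{constraint} is a finite set of atoms. Its \emph{weight} is
the total number of occurrences of operation symbols in the terms of its atoms.
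It is \emph{flat} if it has weight $0$, that is, if all these terms are
variables.

A \emph{solution} of a constraint is a pair $(\theta,\nu)$, consisting of a
valuation $\theta$ and a map $\nu$ from time variables to $\som$, that makes
every atom true. Here $t$ is read as $\sem{t}_\theta$ and $\alpha$ as
$\nu(\alpha)$, where $\nu(0):=0$ and $\nu(\om):=\om$.
\end{dfn}

\begin{prop}\label{prop:unfold}
From a constraint $\Gamma$ of weight $w$ with $k$ time variables, one can
compute flat constraints $\Gamma_1,\dots,\Gamma_n$, each with at most $k+2w$
time variables, such that
\begin{itemize}
\item[\rm(a)] every solution of any $\Gamma_i$ is a solution of $\Gamma$;
\item[\rm(b)] if $\Gamma$ has a solution, then so does some $\Gamma_i$.
\end{itemize}
\end{prop}

\begin{proof}
By induction on $w$, the case $w=0$ being trivial. If $w>0$, pick an atom of
$\Gamma$ whose term is not a variable. Lemma~\ref{lem:rules} expresses this
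atom as a disjunction of at most three alternatives, each an existentially
quantified conjunction of at most three atoms (possibly none). For each
alternative, form a new constraint by replacing the chosen atom with the atoms
of that alternative, using fresh time variables for the quantified ones.

A solution of a new constraint solves $\Gamma$. Conversely, a solution of
$\Gamma$ solves one of the new constraints once the fresh variables are
assigned suitable witnesses. Each alternative has at most two quantified
variables and mentions each immediate subterm at most once. So each new
constraint has at most $k+2$ time variables and weight at most $w-1$, and the
induction hypothesis applies to it.
\end{proof}

\section{Decidability via finite chains}\label{sec:finite}

It remains to solve flat constraints. Let $C_N:=\{0,\dots,N,\om\}$ for
$N\in\om$. Any monotonic map $g\colon C_N\to C_N$ with $g(0)=0$ extends to a
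map $\bar g$ on $\som$ by setting
\[
\bar g(n):=\max\bigl(g(N),\min(n,g(\om))\bigr)\qquad\text{for }N<n<\om.
\]
These new values are monotonic in $n$, lie between $g(N)$ and $g(\om)$, and
have supremum $g(\om)$. So $\bar g$ is a time warp, and clearly
\begin{equation}\label{eq:small-fin}
\fin(\bar g)\iff g(N)<\om.
\end{equation}

\begin{dfn}
A solution $(\theta,\nu)$ is \emph{$N$-small} if $\nu$ takes its values in
$C_N$ and each $\theta(x)$ is of the form $\bar g$ for such a map $g$.
\end{dfn}

\begin{prop}\label{prop:small}
If a flat constraint with at most $N$ time variables has a solution, then it
has an $N$-small solution.
\end{prop}

\begin{proof}
Let $(\theta,\nu)$ be a solution. Choose a chain
\[
0=a_0<a_1<\dots<a_N<a_\om=\om
\]
containing $\nu(\kappa)$ for every time variable $\kappa$ of the constraint.
For $p\in\som$, let $\pi(p)$ be the largest $i\in C_N$ such that $a_i\le p$.
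Then $\pi$ is monotonic, $\pi(a_i)=i$, and $\pi(p)=\om$ only for $p=\om$. For
each term variable $x$, define a monotonic map $g_x\colon C_N\to C_N$ with
$g_x(0)=0$ by
\[
g_x(i):=\pi\bigl(\theta(x)(a_i)\bigr).
\]
Let $\theta^*(x):=\bar g_x$ and $\nu^*:=\pi\circ\nu$. We check that
$(\theta^*,\nu^*)$ satisfies each atom of the constraint. Write
$\nu(\alpha)=a_i$ and $\nu(\beta)=a_j$, so that $\nu^*(\alpha)=i$ and
$\nu^*(\beta)=j$.
\begin{itemize}
\item If $a_i\le a_j$ or $a_i<a_j$, then $i\le j$ or $i<j$, respectively. If
$a_i\prec a_j$, then $i<j<\om$ and no index lies strictly between $i$ and $j$,
so $i\prec j$.
\item If $a_j\le\theta(x)(a_i)$, then applying $\pi$ gives $j\le g_x(i)$.
Likewise, $\theta(x)(a_i)\le a_j$ gives $g_x(i)\le j$.
\item If $\fin(\theta(x))$, then $\theta(x)(a_N)<\om$. So $g_x(N)<\om$, and
$\fin(\bar g_x)$ holds by~\eqref{eq:small-fin}.\qedhere
\end{itemize}
\end{proof}

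The decision procedure combines the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:involution}, it suffices to decide $\W\models s\le t$ for
reduced terms $s,t$. This inequality fails if, and only if, the constraint
\[
\Gamma:=\{\,\lambda\le s(\kappa),\enspace t(\kappa)\le\mu,\enspace
\mu<\lambda\,\}
\]
has a solution. Let $w$ be the weight of $\Gamma$, put $N:=2w+3$, and compute
$\Gamma_1,\dots,\Gamma_n$ as in Proposition~\ref{prop:unfold}. By
Propositions~\ref{prop:unfold} and~\ref{prop:small}, $\Gamma$ has a solution
if, and only if, some $\Gamma_i$ has an $N$-small solution.

The latter is a finite check. A candidate consists of an element of $C_N$ for
each time variable of $\Gamma_i$ and a monotonic map $g_x\colon C_N\to C_N$
fixing $0$ for each term variable $x$ of $\Gamma_i$. The truth of each atom can
be read off from these data, using~\eqref{eq:small-fin} for the atoms
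$\fin(x)$.
\end{proof}

When the search succeeds, we may send the remaining term variables to $\bot$
and the remaining time variables to $0$. By
Proposition~\ref{prop:unfold}(a), this yields a finitely described valuation
$\theta$ and a point $p=\nu(\kappa)$ such that
$\sem{t}_\theta(p)<\sem{s}_\theta(p)$. The proof also determines the complexity
of the problem.

\begin{cor}\label{cor:conp}
The equational theory of $\W$ is co-NP-complete. Moreover, an invalid equation
with $\ell$ occurrences of operation symbols is refuted at a point of $C_N$ by
time warps of the form $\bar g$ with $g\colon C_N\to C_N$, for some
$N\le 8\ell+3$.
\end{cor}

\begin{proof}
The bound on $N$ holds because $w\le4\ell$. To refute an equation in
nondeterministic polynomial time, first guess which of its two inequalities
fails. Next, guess one alternative at each of the at most $w$ rewriting steps
in the proof of Proposition~\ref{prop:unfold}, obtaining a flat constraint with
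at most $2w+3$ atoms. Finally, guess and check an $N$-small solution.

For hardness, note that $\langle W,\wedge,\vee\rangle$ is a non-trivial
distributive lattice, and so satisfies exactly the equations that hold in all
distributive lattices. Deciding these is co-NP-complete~\cite{HRB87}.
\end{proof}

\paragraph{Concluding remark.}
The time warps $\bar g$ are particular cases of the `regular' (eventually
constant or linear) time warps, which were shown in~\cite{GGMS24} to form a
subalgebra with the same equational theory as $\W$.
Corollary~\ref{cor:conp} adds a linear bound on the size of a regular
counterexample. This is consistent with the failure of the finite model
property, also established in~\cite{GGMS24}, since the collapse onto $C_N$ need
not be a homomorphism. It only has to preserve a flat constraint, in which no
operation of the algebra occurs.

\end{document}
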